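\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\pw}{\mathcal{P}W_\pi}
\newcommand{\rea}{{\rm Re}\,}
\newcommand{\ima}{{\rm Im}\,}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\ospan}{\overline{Span}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\sloppy
\title[Hereditary completeness: weights and the Kadets threshold]
{Hereditary completeness for systems of exponentials:\\
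weighted spaces and the Kadets threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every complete and minimal system of exponentials in $L^p(w)$ on an
interval is hereditarily complete up to a one-dimensional defect, provided that
$1\le p<\infty$ and $w$ is the product of a Muckenhoupt $A_p$ weight and a log-concave
function. This extends the theorem of Baranov, Belov and Borichev ($p=2$, $w=1$) and
answers a question of Semenov. For general weights, and on a union of two intervals,
the defect can be infinite. We also find how far the frequencies must be from the
integers for a defect to appear in $L^2(-\pi,\pi)$. There is none if
$|\lambda_n-n|\le 1/4+C/\log(|n|+2)$, and here $C$ cannot be replaced by any sequence
tending to infinity. In particular, the synthesis constant of Baranov, Belov and
Kulikov equals $1/4$.
\end{abstract}

\maketitle

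\section{Introduction and main results}

\subsection{Hereditary completeness and defects}
Let $\{x_n\}_{n\in N}$ be an {\it exact} (that is, complete and minimal) system in a
Banach space $X$, and let $x_n'\in X^*$ be its biorthogonal functionals. For a partition
$N=N_1\cup N_2$ consider the space
$$
X(N_2)=\{x\in X:\ x_n'(x)=0,\ n\in N_1\}
$$
of vectors whose formal Fourier series $\sum_n x_n'(x)x_n$ is supported by $N_2$.
The {\it defect} of the partition is
$$
\df(N_1,N_2)=\dim\big(X(N_2)/\ospan\{x_n\}_{n\in N_2}\big).
$$
In a Hilbert space this is the dimension of the orthogonal complement to the mixed
system $\{x_n'\}_{n\in N_1}\cup\{x_n\}_{n\in N_2}$. The system is {\it hereditarily
complete} if all defects vanish, so that each vector lies in the closed span of the terms
of its Fourier series. Markus \cite{markus} related this property to spectral synthesis
for compact operators; see \cite{bbby} for a survey.

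\subsection{Exponential systems in weighted spaces}
Put $I=(-\pi,\pi)$ and $e_\lambda(t)=e^{i\lambda t}$, $\lambda\in\CC$.
Young \cite{young} showed that an exact system of exponentials in $L^2(I)$ has a complete
biorthogonal system. Baranov, Belov and Borichev \cite[Theorems 1.1 and 1.3]{bbb} proved
that all defects of such a system are at most one, and that the value one occurs.
Their proof expands functions in two orthogonal bases of reproducing kernels and follows
the zeros of the resulting entire functions. Later they obtained the same bound for
Gaussian Gabor systems \cite{gabor} and found de Branges spaces with arbitrarily large
defects \cite{gafa}.

Semenov \cite{sem} constructed exact exponential systems with nonzero defect in
$L^2(w)$ for $w(t)\asymp(\pi-|t|)^\alpha$, $0<\alpha<1$. He asked whether the defects in
these spaces are always finite \cite[Question 1]{sem}. We obtain the optimal bound for a
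much larger class of spaces.

Let $1\le p<\infty$, $1/p+1/p'=1$, and let $L^p(w)=L^p(I,w\,dt)$. Recall that a weight
$w_0$ belongs to the Muckenhoupt class $A_p$ if
$$
\sup_{J}\,|J|^{-1}\|w_0^{1/p}\|_{L^p(J)}\|w_0^{-1/p}\|_{L^{p'}(J)}<\infty,
$$
where $J$ runs over the subintervals of $I$.

\begin{theorem}
\label{main}
Let $1\le p<\infty$ and $w=w_0\sigma^p$, where $w_0\in A_p$, $\sigma>0$, and $\log\sigma$
is concave on $I$. Let $\Lambda\subset\CC$, and let $\{e_\lambda\}_{\lambda\in\Lambda}$
be exact in $L^p(w)$. Then the biorthogonal functionals separate the points of $L^p(w)$,
and
$$
\df(\Lambda_1,\Lambda_2)\le 1
$$
for every partition $\Lambda=\Lambda_1\cup\Lambda_2$.
\end{theorem}

The theorem covers the unweighted spaces $L^p(I)$, all Jacobi weights
$(\pi-t)^\alpha(\pi+t)^\beta$ with $\alpha,\beta>-1$, and weights with arbitrarily fast
decay at the endpoints. The defect one occurs for every $p$ and every $w\in A_p$
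(Remark \ref{attained}). The proof uses neither bases nor the distribution of zeros, and
so it is different from that of \cite{bbb} even in $L^2(I)$.

One may ask whether any hypothesis on the weight is needed, or whether the defect stays
finite on a finite union of intervals. (For two or three intervals Young's theorem is
known to hold under a density condition \cite{kuz}.) Both extensions fail.

\begin{theorem}
\label{infinite}
{\rm (i)} For every $p\in[1,\infty)$ there is a weight $w\in L^1(I)$ with
$w^{-1/p}\in L^{p'}(I)$ such that the trigonometric system $\{e_n\}_{n\in\ZZ}$, which is
exact in $L^p(w)$, has a partition with infinite defect.

{\rm (ii)} Let $E=(-\pi,\pi)\cup(3\pi,5\pi)$. There is an exact system of exponentials
with real frequencies in $L^2(E)$ which has a partition with infinite defect.
\end{theorem}

\subsection{Perturbations of the integers}
We return to $L^2(I)$ and ask when the remaining one-dimensional defect is absent.
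Let $G$ be the generating function of an exact system
$\{e_\lambda\}_{\lambda\in\Lambda}$. Thus, $G$ is an entire function with zero set
$\Lambda$ such that $G(z)/(z-\lambda)$ belongs to the Paley--Wiener space $\pw$ for
$\lambda\in\Lambda$. Belov and Lyubarskii \cite{bl} constructed a linear summation method,
and hence proved hereditary completeness, under the $A_2$ condition on $|G|^2$.
For hereditary completeness much less is sufficient. Put
$$
\PP_y[u]=\frac1\pi\int_\RR\frac{y\,u(x)}{x^2+y^2}\,dx,\qquad y>0.
$$

\begin{theorem}
\label{crit}
An exact system of exponentials in $L^2(I)$ is hereditarily complete if its generating
function satisfies
\begin{equation}
\label{entropy}
\int_1^\infty\frac{\exp\PP_y[\log|G|^2]}{\PP_y[|G|^2]}\,\frac{dy}{y}=\infty.
\end{equation}
\end{theorem}

Under the $A_2$ condition the first fraction in \eqref{entropy} is bounded below.
Its logarithm is, up to the sign, the entropy function used in \cite{bd}.

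By the Kadets theorem \cite{kad}, $\{e_{\lambda_n}\}_{n\in\ZZ}$ is a Riesz basis in
$L^2(I)$ if $\lambda_n\in\RR$ and $\sup_n|\lambda_n-n|<1/4$. Baranov, Belov and Kulikov
\cite{bbk} defined the {\it synthesis constant} $\delta_{crit}$ as the infimum of
$\sup_n|\lambda_n-n|$ over exact systems with real frequencies which are not hereditarily
complete. They proved that $1/4\le\delta_{crit}\le1/2$ and asked for the exact value.
The next two theorems show that $\delta_{crit}=1/4$ and that the infimum is not attained.
They also give the exact order of the second term.

\begin{theorem}
\label{kadpos}
Let $\{e_{\lambda_n}\}_{n\in\ZZ}$ be exact in $L^2(I)$. If $\sup_n|\ima\lambda_n|<\infty$
and, for some $C>0$,
$$
|\rea\lambda_n-n|\le\frac14+\frac{C}{\log(|n|+2)},\qquad n\in\ZZ,
$$
then the system is hereditarily complete.
\end{theorem}

\begin{theorem}
\label{kadneg}
Let $\eps_n\ge0$ and $\eps_n\log|n|\to\infty$ as $|n|\to\infty$. Then there are real
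numbers $\lambda_n$ with
$$
|\lambda_n-n|\le\frac14+\eps_n,\qquad n\in\ZZ,
$$
such that $\{e_{\lambda_n}\}_{n\in\ZZ}$ is exact in $L^2(I)$, but is not hereditarily
complete.
\end{theorem}

Theorem \ref{kadpos} is deduced from Theorem \ref{crit}, so condition \eqref{entropy}
gives the sharp answer in this problem. We do not claim that it is necessary in general.

Section \ref{prelim} contains auxiliary results. The positive theorems are proved in
Section \ref{proofs}, and the examples are constructed in Sections \ref{example} and
\ref{large}. We write $U\lesssim V$ if $U\le CV$ with a constant independent of the
variables under consideration, and $U\asymp V$ if $U\lesssim V\lesssim U$.

\section{Preliminaries}
\label{prelim}

\subsection{The dual space}
Let $w=w_0\sigma^p$ be as in Theorem \ref{main}, and let $X=L^p(w)$. The function $\sigma$
is continuous and bounded. Put $\widehat\phi(z)=\int_I\phi(t)e^{izt}\,dt$ and identify $X^*$
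with the space of entire functions
$$
\HH=\{\widehat\phi:\ \phi w^{-1/p}\in L^{p'}(I)\},\qquad
\langle\widehat\phi,h\rangle=\int_I\phi h\,dt.
$$
Then $\langle F,e_\lambda\rangle=F(\lambda)$. For $q=1,\infty$ let $\HH_q$ be the Banach
space of the functions $\widehat\phi$ with finite norm $\|\phi/\sigma\|_{L^q(I)}$.
Since $w_0^{1/p}\in L^p$ and $w_0^{-1/p}\in L^{p'}$, H\"older's inequality gives
\begin{equation}
\label{emb}
\HH_\infty\subset\HH\subset\HH_1,\qquad \|\sigma h\|_{L^1}\lesssim\|h\|_X.
\end{equation}
We also put $\cZ=\HH+z\HH$. Functions on $I$ are extended by zero when necessary.

Denote by $\psi$ the right derivative of the convex function $-\log\sigma$.
For $\zeta=x-iy$, $x,y\in\RR$, define
$$
R_\zeta\phi(t)=
\begin{cases}
-i\int_{-\pi}^te^{i\zeta(u-t)}\phi(u)\,du, & \psi(t)<y,\\[3pt]
\phantom{-}i\int_t^\pi e^{i\zeta(u-t)}\phi(u)\,du, & \psi(t)\ge y.
\end{cases}
$$
By concavity, $\log\sigma(u)\le\log\sigma(t)-\psi(t)(u-t)$. Hence, in both cases, for $u$
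in the interval of integration we have
\begin{equation}
\label{kernel}
\sigma(u)\,|e^{i\zeta(u-t)}|\le\sigma(t)\,e^{-|y-\psi(t)|\,|u-t|}.
\end{equation}

\begin{lemma}
\label{division}
{\rm (a)} If $F=\widehat\phi\in\HH_1$ and $F(\zeta)=0$, then
$F/(z-\zeta)=\widehat{R_\zeta\phi}\in\HH_\infty$.

{\rm (b)} We have $\HH_1\subset\cZ$. If $F\in\cZ$ and $F(\zeta)=0$, then
$F/(z-\zeta)\in\HH$.
\end{lemma}

\begin{proof}
If $\widehat\phi(\zeta)=0$, then the two expressions defining $R_\zeta\phi(t)$ coincide
for all $t$, and integration by parts gives the equality in (a). By \eqref{kernel},
$|R_\zeta\phi|\le\sigma\|\phi/\sigma\|_{L^1}$.

Given $F\in\HH_1$, subtract a multiple of $\widehat\sigma\in\HH$ to get a function
vanishing at $0$. Then (a) shows that $F\in\cZ$. Finally, any $F\in\cZ$ can be written as
$F_1+(z-\zeta)F_2$ with $F_1,F_2\in\HH$. If $F(\zeta)=0$, then (a) applies to $F_1$.
\end{proof}

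The next lemma is the only place where the $A_p$ condition is used beyond \eqref{emb}.
Let $M$ be the Hardy--Littlewood maximal operator, and let $M_rg=(M|g|^r)^{1/r}$.
There exists $r\in(1,2]$ such that
\begin{equation}
\label{max}
\|w_0^{-1/p}M_rg\|_{L^{p'}(I)}\lesssim\|w_0^{-1/p}g\|_{L^{p'}(I)}.
\end{equation}
For $p>1$ this is Muckenhoupt's theorem, since the $A_{p'}$ weight $w_0^{1-p'}$ belongs to
$A_{p'/r}$ for $r$ close to $1$. For $p=1$ the reverse H\"older inequality gives
$M_rw_0\lesssim w_0$. See \cite[Chapter 7]{duo}.

\begin{lemma}
\label{asympt}
Let $\widehat\phi\in\HH$, $h\in X$, and $Q_Y=\{\zeta=x-iy:\ Y\le x,y\le2Y\}$. Then
$$
\lim_{Y\to\infty}\frac1{Y^2}\iint_{Q_Y}
\Big|\zeta\int_Ih\,R_\zeta\phi\,dt+\int_Ih\phi\,dt\Big|\,dx\,dy=0.
$$
\end{lemma}

\begin{proof}
Put $E_Y(t)=Y^{-2}\iint_{Q_Y}|\zeta R_\zeta\phi(t)+\phi(t)|\,dx\,dy$. It suffices to prove
that $\int_I|h|E_Y\,dt\to0$. For $\zeta\in Q_Y$ the kernel $i\zeta e^{i\zeta s}$, $s<0$,
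has integral $1$, and its modulus is at most $3Ye^{-Y|s|}$. Since $Y>\psi(t)$ for large
$Y$, we get $E_Y(t)\to0$ at every Lebesgue point of $\phi$.

Let $\phi_0=\phi/\sigma$. Fix $t$ and $y$, and put $d=|y-\psi(t)|$. By \eqref{kernel},
$x\mapsto R_\zeta\phi(t)$ is the Fourier transform of a function whose $L^r$ norm is at
most
$$
\sigma(t)\Big(\int|\phi_0(u)|^re^{-rd|u-t|}\,du\Big)^{1/r}
\lesssim d^{-1/r}\sigma(t)M_r\phi_0(t).
$$
By the Hausdorff--Young and H\"older inequalities,
$$
\int_Y^{2Y}|R_\zeta\phi(t)|\,dx\lesssim
Y^{1/r}|y-\psi(t)|^{-1/r}\sigma(t)M_r\phi_0(t).
$$
As $r>1$, the integral of $|y-\psi(t)|^{-1/r}$ over $[Y,2Y]$ is $O(Y^{1-1/r})$ uniformly
in $t$. Therefore $E_Y\lesssim\sigma M_r\phi_0$ almost everywhere. The function
$|h|\sigma M_r\phi_0$ is integrable by \eqref{max}, and the dominated convergence theorem
applies.
\end{proof}

\subsection{An auxiliary operator}
Fix a nonzero $F\in\HH$. For $h\in X$ and $U\in\cZ$ put
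\begin{equation}
\label{T}
T_hU(\zeta)=\Big\langle\frac{F(z)U(\zeta)-U(z)F(\zeta)}{z-\zeta},\,h\Big\rangle,
\qquad\zeta\in\CC.
\end{equation}
The quotient belongs to $\HH$ as a function of $z$ by Lemma \ref{division}.
Directly from the definition,
\begin{equation}
\label{comm}
T_hF=0,\qquad
T_h\big((z-\mu)U\big)=(z-\mu)T_hU-\langle U,h\rangle F,\quad U\in\HH,\ \mu\in\CC.
\end{equation}

\begin{lemma}
\label{bounded}
The operator $T_h$ is bounded on $\HH_1$ and on $\HH_\infty$, and both norms are at most
$\|F\|_{\HH_1}\|\sigma h\|_{L^1}$.
\end{lemma}

\begin{proof}
Let $F=\widehat\phi$ and $U=\widehat\gamma\in\HH_1$. The quotient in \eqref{T} equals
$$
i\iint_{I\times I}\phi(u)\gamma(v)\int_v^ue^{izs}e^{i\zeta(u+v-s)}\,ds\,du\,dv.
$$
Pairing with $h$ replaces $e^{izs}$ by $h(s)$. The substitution $t=u+v-s$ gives
$T_hU=\widehat\beta$, where
$$
\beta(t)=i\iint\sign(u-v)\,\phi(u)\gamma(v)h(u+v-t)\,du\,dv,
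$$
and we integrate over those $u,v\in I$ for which $t$ lies between $u$ and $v$.
For such $u,v$, concavity gives $\sigma(u)\sigma(v)\le\sigma(t)\sigma(u+v-t)$. Hence,
$$
\frac{|\beta(t)|}{\sigma(t)}\le
\iint\frac{|\phi(u)|}{\sigma(u)}\,\frac{|\gamma(v)|}{\sigma(v)}\,
|(\sigma h)(u+v-t)|\,du\,dv.
$$
The right-hand side is a convolution. Young's inequality proves the estimate and
justifies the changes in the order of integration.
\end{proof}

\begin{lemma}
\label{regular}
Let $|c|>\|F\|_{\HH_1}\|\sigma h\|_{L^1}$ and $q\in\{1,\infty\}$. If $U\in\cZ$ and
$cU-T_hU\in\HH_q$, then $U\in\HH_q$.
\end{lemma}

\begin{proof}
The operator $c-T_h$ is invertible on $\HH_q$, so it suffices to show that it is injective
on $\cZ$. Let $D\in\cZ$ and $T_hD=cD$. Choose $\mu$ with $F(\mu)\ne0$ and write
$D=aF+(z-\mu)D_1$, where $D_1\in\HH$ by Lemma \ref{division}. By \eqref{comm},
$$
caF+c(z-\mu)D_1=(z-\mu)T_hD_1-\langle D_1,h\rangle F.
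$$
Taking $z=\mu$ we get $ca=-\langle D_1,h\rangle$, and then $T_hD_1=cD_1$.
Since $D_1\in\HH_1$, it follows that $D_1=0$. Hence $a=0$ and $D=0$.
\end{proof}

\subsection{Generating functions}
Let $\{e_\lambda\}_{\lambda\in\Lambda}$ be exact in $X$, and let $g_\lambda\in\HH$ be the
biorthogonal functionals. Completeness means that no nonzero function in $\HH$ vanishes on
$\Lambda$. Fix $\lambda_0\in\Lambda$ and define the generating function
$G=(z-\lambda_0)g_{\lambda_0}\in\cZ$. Then $G\notin\HH$, whereas $G/(z-\zeta)\in\HH$ for
every zero $\zeta$ of $G$. It follows that the zeros of $G$ are simple, that they are
exactly the points of $\Lambda$, and that
$$
G_\lambda(z):=\frac{G(z)}{z-\lambda}=G'(\lambda)g_\lambda(z),\qquad\lambda\in\Lambda.
$$

For bounded perturbations of the integers we need a standard estimate. Given a real
function $\delta\in L^\infty(\RR)$, put
$$
S_\delta(z)=\int_\RR\Big(\frac1{t-z}-\frac{t}{t^2+1}\Big)\delta(t)\,dt.
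$$
Note that $|\ima S_\delta|\le\pi\|\delta\|_\infty$, and
$|S_\delta(z)|\lesssim\log(2+|z|)$ for $|\ima z|\ge1$.

\begin{lemma}
\label{product}
Let $\lambda_n$, $n\in\ZZ$, be distinct points such that
$\rea\lambda_n=n+\int_n^{n+1}\delta(t)\,dt$ and $H:=1+\sup_n|\ima\lambda_n|<\infty$.
Then there is an entire function $\Pi$ of exponential type at most $\pi$, with simple
zeros exactly at the points $\lambda_n$, such that
\begin{equation}
\label{prodest}
|\Pi(z)|\asymp\exp\big(\pi|\ima z|+\rea S_\delta(z)\big),\qquad|\ima z|\ge H.
\end{equation}
Every function in $\pw+z\pw$ vanishing on $\{\lambda_n\}$ is the product of $\Pi$ and a
polynomial.
\end{lemma}

\begin{proof}
Put $d_n=\lambda_n-n$, $u_n=d_n/(n-z)$, and
$$
\Pi(z)=\sin\pi z\prod_{n\in\ZZ}(1+u_n)\exp\Big(-\frac{nd_n}{n^2+1}\Big).
$$
If $\dist(z,\ZZ)\ge1/4$, then $\sum|u_n|^2\lesssim1$. The inequality
$\log|1+u|\le\rea u+|u|^2/2$ and the maximum principle give
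$|\Pi(z)|\lesssim(1+|z|)^Ae^{\pi|\ima z|}$ in $\CC$ for some $A$.

If $|\ima z|\ge H$, then $|1+u_n|=|\lambda_n-z|/|n-z|\asymp1$, whence
$$
\log|\Pi(z)|=\pi|\ima z|+\rea\sum_nd_n\Big(\frac1{n-z}-\frac n{n^2+1}\Big)+O(1).
$$
The imaginary parts of $d_n$ contribute $O(1)$, since $\sum_n|\ima(n-z)^{-1}|\lesssim1$.
Replacing the remaining sum by the integral also changes it by $O(1)$. This proves
\eqref{prodest}.

If $U\in\pw+z\pw$ vanishes on $\{\lambda_n\}$, then $U/\Pi$ is an entire function of
exponential type which grows at most polynomially in $|\ima z|\ge H$. By the
Phragm\'en--Lindel\"of principle it is a polynomial.
\end{proof}

\section{Proofs of Theorems \ref{main}, \ref{crit} and \ref{kadpos}}
\label{proofs}

By the Hahn--Banach theorem, $\df(\Lambda_1,\Lambda_2)\ge m$ if and only if there are
$F_1,\dots,F_m\in\HH$ vanishing on $\Lambda_2$ and $h_1,\dots,h_m\in X(\Lambda_2)$ such that
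$\langle F_j,h_k\rangle=\delta_{jk}$. If $\Lambda_1$ is finite, then any $F\in\HH$
vanishing on $\Lambda_2$ equals $\sum_{\lambda\in\Lambda_1}F(\lambda)g_\lambda$, and the
defect is zero. So we assume in this section that $\Lambda_1$ is infinite.

\subsection{The one-dimensional bound}
The proofs rest on the following identity. For $L^2(I)$, discrete identities of this kind
appear in \cite[Sections 2 and 4]{bbk} under additional assumptions on $G$.

\begin{proposition}
\label{key}
Let $F\in\HH$ vanish on $\Lambda_2$, and let $h\in X(\Lambda_2)$. Then
\begin{equation}
\label{identity}
\Big\langle\frac{F(z)G(\zeta)-G(z)F(\zeta)}{z-\zeta},\,h\Big\rangle=0,\qquad\zeta\in\CC.
\end{equation}
In particular, $\langle F/(z-\zeta),h\rangle=0$ whenever $F(\zeta)=0$ and
$\zeta\notin\Lambda$.
\end{proposition}

\begin{proof}
We may assume that $F\ne0$. We have to show that $T_hG=0$. For $\lambda\in\Lambda_1$,
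formula \eqref{comm} gives $T_hG=(z-\lambda)T_hG_\lambda$, so $T_hG$ is entire. Moreover,
$T_hG(\lambda)=-F(\lambda)\langle G_\lambda,h\rangle=0$ for every $\lambda\in\Lambda$.
Thus, for some entire function $\Phi$,
$$
T_hG=\Phi G,\qquad T_hG_\lambda=\Phi G_\lambda,\quad\lambda\in\Lambda_1.
$$

Take distinct $\lambda,\mu\in\Lambda_1$, and let $W$ be the span of $G_\lambda$ and
$G_\mu$. It consists of all functions in $\HH$ which vanish on
$\Lambda\setminus\{\lambda,\mu\}$. The operator $T_h$ acts on $W$ as multiplication by
$\Phi$ and preserves $\HH_\infty$. Hence it maps $W\cap\HH_\infty$ into itself. This
finite-dimensional space is nonzero, since it contains $G_\lambda/(z-\mu)$. So $T_h$ has an
eigenvector in it, and $\Phi$ is a constant $c$.

Suppose that $c\ne0$. By completeness and \eqref{emb}, we can write
$h=\sum c_\lambda e_\lambda+h_1$, where the sum is finite, $\lambda\in\Lambda$, and
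$\|F\|_{\HH_1}\|\sigma h_1\|_{L^1}<|c|$. Since $T_{e_\lambda}G=-F(\lambda)G_\lambda$, we
obtain
$$
cG-T_{h_1}G=-\sum c_\lambda F(\lambda)G_\lambda.
$$
The right-hand side is in $\HH_1$, so $G\in\HH_1$ by Lemma \ref{regular}. Now
Lemma \ref{division} shows that the right-hand side is in $\HH_\infty$. A second
application of Lemma \ref{regular} gives $G\in\HH_\infty\subset\HH$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
First let $\Lambda_2=\emptyset$ and $h\in X(\emptyset)$. For $\phi\in C_0^\infty(I)$ and
$\zeta\notin\Lambda$, apply Proposition \ref{key} to $F=(z-\zeta)\widehat\phi\in\HH$. We get
$\int_I\phi h\,dt=0$, whence $h=0$.

To bound the defect we let $\zeta\to\infty$ outside a small set, as is done for planar
Cauchy transforms in \cite{gabor}. Suppose that $\df(\Lambda_1,\Lambda_2)\ge2$. Choose
$F_j=\widehat\phi_j\in\HH$ vanishing on $\Lambda_2$ and $h_k\in X(\Lambda_2)$ with
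$\langle F_j,h_k\rangle=\delta_{jk}$, $j,k=1,2$. Consider the matrix
$$
A(\zeta)=\Big(-\zeta\int_Ih_k\,R_\zeta\phi_j\,dt\Big)_{j,k=1,2}.
$$
For each $\zeta\notin\Lambda$ some nontrivial combination $a_1F_1+a_2F_2$ vanishes at
$\zeta$. By Lemma \ref{division} and Proposition \ref{key}, $(a_1,a_2)A(\zeta)=0$. Thus,
$A(\zeta)$ is singular for almost all $\zeta$. On the other hand, by Lemma \ref{asympt},
the mean distance from $A(\zeta)$ to the identity matrix over $Q_Y$ tends to zero. This is
a contradiction.
\end{proof}

\begin{remark}
\label{attained}
The bound is attained for every $w\in A_p$. Indeed, the exact system in $L^2(I)$
constructed in \cite[Section 4]{bbb} has the following properties: $G(n)\not\to0$,
$\sum_{n\in\ZZ}|G(n)|/(1+|n|)<\infty$, and there is a nonzero $f=\widehat\phi\in\pw$ with
$\sum_{n\in\ZZ}|f(n)|<\infty$ which vanishes on $\Lambda_2$ and is orthogonal to
$G_\lambda$, $\lambda\in\Lambda_1$. So $f$ and all $G_\lambda$ are transforms of bounded
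functions, and the system is minimal in $L^p(w)$. If $F\in\HH$ vanishes on $\Lambda$, then
$F/(z-\lambda)\in\HH_\infty\subset\pw$ for $\lambda\in\Lambda$. Hence $F=cG$, and $c=0$ by
the Riemann--Lebesgue lemma. Thus the system is exact in $L^p(w)$. Finally,
$\overline\phi\in X(\Lambda_2)$ and $\langle f,\overline\phi\rangle\ne0$.
\end{remark}

\subsection{Proof of Theorem \ref{crit}}
Now $X=L^2(I)$ and $\HH=\pw$. Suppose that some partition has nonzero defect. Take a
nonzero $h\in X(\Lambda_2)$ orthogonal to $e_\lambda$, $\lambda\in\Lambda_2$, and let $f$
be the transform of $\overline h$. Then $f$ vanishes on $\Lambda_2$, and
$2\pi\langle U,h\rangle=\int_\RR U\overline f\,dx$ for $U\in\pw$. So \eqref{identity}
becomes
\begin{equation}
\label{AB}
GA=fB,\qquad
A(\zeta)=\int_\RR\frac{|f(x)|^2}{x-\zeta}\,dx,\quad
B(\zeta)=\int_\RR\frac{G(x)\overline{f(x)}}{x-\zeta}\,dx,\quad\ima\zeta>0.
\end{equation}
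We estimate the geometric means of the boundary values of $A$ and $B$. Since $\ima A>0$,
the function $A$ is outer, and
$$
\exp\PP_y[\log|A|]=|A(iy)|\asymp y^{-1},\qquad y\ge1.
$$

Next, write $B=B_1-B_2+iB_3-iB_4$, where each $B_j$ is the Cauchy transform of a
nonnegative function not exceeding $|Gf|$. Then $\ima B_j\ge0$, and so
$|B_j|^{1/2}\le\sqrt2\,\rea(-iB_j)^{1/2}$. The right-hand side is a nonnegative harmonic
function. Hence, using the Cauchy--Schwarz inequality,
$$
\PP_y[|B_j|^{1/2}]\le\sqrt2\,|B_j(iy)|^{1/2}\lesssim\big(y^{-1}\PP_y[|G|^2]\big)^{1/4}.
$$
By Jensen's inequality, $\exp\PP_y[\log|B|^2]\lesssim y^{-1}\PP_y[|G|^2]$ and
$\exp\PP_y[\log|f|]\le\PP_y[|f|]$. Now \eqref{AB} gives
$$
\frac{\exp\PP_y[\log|G|^2]}{y\,\PP_y[|G|^2]}\lesssim\big(\PP_y[|f|]\big)^2,\qquad y\ge1.
$$
Since $\pi\PP_y[|f|]=\int_\RR|f(ys)|(1+s^2)^{-1}ds$, Minkowski's inequality yields
$$
\Big(\int_0^\infty\big(\PP_y[|f|]\big)^2dy\Big)^{1/2}\le
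\|f\|_{L^2(\RR)}\int_\RR\frac{|s|^{-1/2}}{\pi(1+s^2)}\,ds<\infty.
$$
Thus the integral in \eqref{entropy} converges, a contradiction.
\qed

\subsection{Proof of Theorem \ref{kadpos}}
Put $\delta(t)=\rea\lambda_n-n$ for $t\in[n,n+1)$. By Lemma \ref{product}, the generating
function $G$ is a constant multiple of $\Pi$. Multiplication by $e^{Ht}$ is an isomorphism
of $L^2(I)$. It takes our system to an exact system with the same defects and with the
generating function $G(z+iH)$. So it suffices to verify \eqref{entropy} with $|G|^2$
replaced by
$$
W(x)=|G(x+iH)|^2\asymp\exp\big(2\rea S_\delta(x+iH)\big).
$$
Exactness gives
\begin{equation}
\label{W}
\int_\RR W\,dx=\infty,\qquad\int_\RR\frac{W(x)}{1+x^2}\,dx<\infty.
\end{equation}
Let $J_y=\{x\in\RR:\ y^{1/8}\le|x|\le y^8\}$ and $\theta(y)=\PP_y[W\chi_{J_y}]/\PP_y[W]$.

\medskip\noindent
{\bf Step 1.} We show that, for large $y$,
\begin{equation}
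\label{local}
\frac{\exp\PP_y[\log W]}{\PP_y[W]}\gtrsim\frac{\theta(y)}{\log y}.
\end{equation}
Put $L=\log y$ and $z_y=i(y+H)$. Then $\PP_y[\log W]=2\rea S_\delta(z_y)+O(1)$.
Write $\delta=\delta_1+\delta_2$, where $\delta_1$ is the truncation of $\delta$ at the
levels $\pm(1/4-1/L)$. The function $\Omega=\exp(2S_{\delta_1})$ satisfies
$|\arg\Omega|\le\pi/2-2\pi/L$, whence $|\Omega|\le L\,\rea\Omega$ and
$$
\PP_y[\,|\Omega(\cdot+iH)|\,]\le L\,|\Omega(z_y)|.
$$
Further, for $x\in J_y$,
$$
|S_{\delta_2}(x+iH)-S_{\delta_2}(z_y)|\le
\int_\RR\Big|\frac1{t-x-iH}-\frac1{t-z_y}\Big|\,|\delta_2(t)|\,dt\lesssim1.
$$
Indeed, for $|t|\le y^{1/16}$ the integrand is $O(y^{-1/8})$. For $|t|>y^{1/16}$ the
hypothesis gives $|\delta_2(t)|\lesssim1/L$, while the integral of the first factor over
$\RR$ is $O(L)$. The last two estimates give
$\PP_y[W\chi_{J_y}]\lesssim L\exp(2\rea S_\delta(z_y))$, which is \eqref{local}.

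\medskip\noindent
{\bf Step 2.} It remains to prove that $\int^\infty\theta(y)(y\log y)^{-1}dy=\infty$.
Otherwise we can choose $y_j\in[\exp(4^j),\exp(2\cdot4^j)]$ so that the numbers
$\eta_j=2\theta(y_j)$ have a finite sum. Note that $y_j^2\le y_{j+1}\le y_j^8$. Put
$$
U_j=\int_{|x|<y_j}W\,dx,\qquad V_j=\int_{|x|>y_j}\frac{W(x)}{x^2}\,dx.
$$
By \eqref{W}, $U_j\to\infty$ and $0<V_j\to0$. The set $J_{y_j}$ contains
$\{y_{j-1}\le|x|\le y_{j+1}\}$, so the definition of $\theta$ gives
$$
(U_j-U_{j-1})+y_j^2(V_j-V_{j+1})\le\eta_j(U_j+y_j^2V_j).
$$
Call the index $j$ {\it inner} if $U_j\ge y_j^2V_j$, and {\it outer} otherwise. Then
$U_{j-1}\ge(1-2\eta_j)U_j$ for inner $j$, and $V_{j+1}\ge(1-2\eta_j)V_j$ for outer $j$.

Consider only large $j$, for which $\eta_j<1/4$. If $j$ were outer and $j+1$ inner, we
would have
$$
y_{j+1}^2V_{j+1}\le U_{j+1}\le2U_j<2y_j^2V_j\le4y_j^2V_{j+1},
$$
which is impossible. Hence either all large indices are inner, and then $U_j$ is bounded,
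or all large indices are outer, and then $V_j\not\to0$. Both cases contradict \eqref{W}.
\qed

\section{An example at the Kadets threshold}
\label{example}

In this section we prove Theorem \ref{kadneg}. As in \cite[Section 3]{bbk}, we shift
sparse blocks of frequencies to the left. This makes $G$ large at the right end of each
block. As in \cite{bbb,bbk}, we then move a lacunary set of zeros of $G$ to these peaks
and obtain a function in $\pw$. The gain from $1/2$ to $1/4$ comes from taking these zeros
at the left ends of the blocks, where the same shift makes $G$ small.

\medskip\noindent
{\bf Choice of the frequencies.} Choose $t_0\ge e^4$ so that $(2\log|t|)^{-1}\le\eps_n$
whenever $|t|\ge t_0$ and $t\in[n,n+1]$. For numbers $\rho_1\ge4t_0$ and
$\rho_{k+1}\ge8\rho_k$, $k\ge1$, put
$$
L_k=\log\rho_k,\quad\kappa_k=\frac{3k}{L_k},\quad\ell_k=4^{-k}\rho_k,\quad
\tau_k=\rho_k-\ell_k,\quad D_k=[\rho_k/2,2\rho_k].
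$$
Since $\eps_n\log|n|\to\infty$, we can choose $\rho_k$ so large that $\kappa_k\le1/8$ and
$\kappa_k\le\eps_n$ for all integers $n\in D_k$. Then $\ell_k\ge\sqrt{\rho_k}$, and so
$\ell_k^{2\kappa_k}\ge e^{3k}$. For $x\ge1$ define
$$
b(x)=\sum_{k\ge1}\frac{2^{-k}L_k}{(L_k+\log x)^2},\qquad\beta(x)=-\frac{xb'(x)}{4b(x)}.
$$
We have
\begin{equation}
\label{b}
\int_1^\infty\frac{b(x)}{x}\,dx=1,\qquad
\frac{2^{-k}}{4L_k}\le b(\rho_k)\le\frac1{4L_k},\qquad
0<\beta(x)\le\frac1{2\log x}.
\end{equation}
Also, $b(2x)\asymp b(x)$, and hence $\sum_kb(\rho_k)<\infty$. Put
$$
\delta(t)=\Big(\frac14+\beta(|t|)\chi_{\{|t|\ge t_0\}}\Big)\sign t
-\sum_{k\ge1}\Big(\frac12+\kappa_k\Big)\chi_{[\tau_k,\rho_k]}(t),\qquad
\lambda_n=n+\int_n^{n+1}\delta(t)\,dt.
$$
On $[\tau_k,\rho_k]$ we have $-1/4-\kappa_k\le\delta\le0$. Therefore
$|\lambda_n-n|\le\min(3/8,\,1/4+\eps_n)$ for all $n$. Let $\Lambda=\{\lambda_n\}$, and let
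$G$ be the function $\Pi$ from Lemma \ref{product}.

\medskip\noindent
{\bf Estimates of $G$.} Let $z=x+i$, $|x|\ge2t_0$. We compute the contributions of the
three parts of $\delta$ to $2\rea S_\delta(z)$. The term $\frac14\sign t$ contributes
$-\log|z|$. The term containing $\beta$ contributes
$$
2\rea\int_{t_0}^\infty\Big(\frac{2t}{t^2-z^2}-\frac{2t}{t^2+1}\Big)\beta(t)\,dt
=-4\int_{t_0}^{|x|/2}\frac{\beta(t)}{t}\,dt+O(1)=\log b(|x|)+O(1).
$$
Here the integral over $[|x|/2,2|x|]$ is bounded because $\beta\lesssim1/\log|x|$ there.
The $k$-th block contributes
$$
(1+2\kappa_k)\log\Big|\frac{z-\tau_k}{z-\rho_k}\Big|+O(4^{-k}),
$$
and this is $O(4^{-k})$ unless $x\in D_k$. Thus, by \eqref{prodest}, for $z=x+i$, $|x|\ge1$,
\begin{equation}
\label{G}
|G(z)|^2\asymp
\begin{cases}
\dfrac{b(|x|)}{|x|}, & x\notin\bigcup_kD_k,\\[10pt]
\dfrac{b(\rho_k)}{\rho_k}\Big|\dfrac{z-\tau_k}{z-\rho_k}\Big|^{1+2\kappa_k}, & x\in D_k.
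\end{cases}
\end{equation}

From now on we use the equivalent norm $\|U\|=\|U(\cdot+i)\|_{L^2(\RR)}$ in $\pw$.
By \eqref{G}, $|G(x+i)|^2\lesssim1+|x|^{1/4}$. So $G_\lambda\in\pw$ for
$\lambda\in\Lambda$, and the system is minimal. On the other hand, integrating over
$[\rho_k+1,\rho_k+\ell_k]$ and using \eqref{b}, we get
\begin{equation}
\label{peak}
\int_{D_k}|G(x+i)|^2dx\gtrsim
4^{-k}b(\rho_k)\frac{\ell_k^{2\kappa_k}-1}{\kappa_k}
\gtrsim\frac{e^{3k}}{k\,8^k}\gtrsim2^k.
\end{equation}
Hence no nonzero polynomial multiple of $G$ belongs to $\pw$. By Lemma \ref{product}, the
system is complete.

\medskip\noindent
{\bf The partition.} Choose $\nu_k\in\Lambda$ with $|\nu_k-\tau_k|\le1$. Put
$\Lambda_1=\{\nu_k\}$, $\Lambda_2=\Lambda\setminus\Lambda_1$, and
$$
m(z)=\prod_{k\ge1}\frac{z-\nu_k}{z-\rho_k},\qquad f=\frac Gm.
$$
Outside the disk $|z-\rho_k|<\rho_k/2$ the $k$-th factor differs from $1$ by at most
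$3\cdot4^{-k}$. So $|m|\asymp1$ outside these disks, and $|m|$ is comparable to the modulus
of the $k$-th factor in the $k$-th disk. It follows that $f$ is an entire function of
exponential type at most $\pi$ which vanishes on $\Lambda_2$ and at the points $\rho_k$.
By \eqref{G} and \eqref{b},
$$
\int_{D_k}|f(x+i)|^2dx\asymp\frac{b(\rho_k)}{\rho_k}
\int_{D_k}\Big|\frac{x+i-\rho_k}{x+i-\tau_k}\Big|^{1-2\kappa_k}dx
\lesssim\frac{b(\rho_k)}{\rho_k}\Big(\rho_k+\frac{\ell_k}{\kappa_k}\Big)
\le b(\rho_k)+4^{-k}.
$$
The integral over the rest of the line converges by \eqref{b}. Thus, $f\in\pw$.

If the defect of our partition were zero, $f$ would belong to $\ospan\{G_{\nu_j}\}$. Put
$$
u_k(z)=\frac{\rho_kf(z)}{z-\rho_k},\qquad\mathcal N=\ospan\{u_k\}\subset\pw.
$$
It suffices to show that $G_{\nu_j}\in\mathcal N$ for all $j$, while $f\notin\mathcal N$.

Let $m_N$ be the product of the first $N\ge j$ factors of $m$. Computing the residues, we
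get
$$
\frac{m_N(z)}{z-\nu_j}=\sum_{k\le N}\frac{r_{k,N}}{z-\rho_k},\qquad|r_{k,N}|\le C_j4^{-k}.
$$
Since $\|f/(z-\rho_k)\|\le\|f\|$, the functions $fm_N/(z-\nu_j)\in\mathcal N$ are bounded
in $\pw$. They converge to $G_{\nu_j}$ pointwise off $\RR$, and hence weakly.
So $G_{\nu_j}\in\mathcal N$.

On the line $z=x+i$ we have $|u_k|\le2|f|$ for $x\notin D_k$, and
$|u_k|\asymp\rho_k|G|/|z-\tau_k|\gtrsim|G|$ for $x\in D_k$. Restricting to $D_k$ and using
\eqref{peak}, we obtain for every finitely supported sequence $c$
\begin{equation}
\label{coeff}
2^{k/2}|c_k|\lesssim\Big\|\sum_jc_ju_j\Big\|+\|c\|_{\ell^1},\qquad k\ge1.
\end{equation}
Suppose that $\sum_jc_j^{(s)}u_j\to f$ as $s\to\infty$, and put
$a_s=(1+\|c^{(s)}\|_{\ell^1})^{-1}$. By \eqref{coeff}, $|a_sc_k^{(s)}|\lesssim2^{-k/2}$.
So, along a subsequence, $a_s\to a$ and $a_sc^{(s)}\to c$ in $\ell^1$, where
$a+\|c\|_{\ell^1}=1$. Passing to the limit at nonreal points and dividing by $f$, we get
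$$
\sum_k\frac{c_k\rho_k}{z-\rho_k}=a.
$$
The residues must vanish, so $c=0$ and then $a=0$. This contradiction proves that
$f\notin\mathcal N$.
\qed

\section{Examples with infinite defect}
\label{large}

\subsection{The trigonometric system: proof of Theorem \ref{infinite} (i)}
We construct integrable functions $f$ and $g$ with disjoint spectra and integrable product
for which Parseval's formula fails. The weight is then defined in terms of $f$ and $g$.
Here $\|\cdot\|_1$ is the norm in $L^1(I,dt/2\pi)$, and $c_k(u)$ are the Fourier
coefficients of $u$. Put $\Gamma_K(u)=(c_{k-j}(u))_{0\le j,k\le K}$. If $u$ is a nonzero
trigonometric polynomial, then the rank of $\Gamma_K(u)$ tends to infinity with $K$, since
the top coefficient of $u$ gives arbitrarily large nonsingular triangular submatrices.

We define real trigonometric polynomials by $a_0=0$, $a_1=r_0=1$ and, for $n\ge1$,
$$
\Delta_n(t)=r_{n-1}(t)\big(1-P_n(M_nt)\big),\quad
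a_{n+1}=a_{n-1}+\Delta_n,\quad
r_n(t)=a_n(t)\big(Q_n(M_nt)-1\big).
$$
Here $Q_n(t)=1-\cos^{2m_n}(t/2)$, $P_n$ is a nonconstant Fej\'er kernel with mean $1$, and
$m_n,M_n$ are positive integers. For $q_n=a_n(a_{n-1}+r_{n-1})$ we have
\begin{equation}
\label{q}
q_{n+1}-q_n=q_n\big(Q_n(M_nt)-1\big)-a_nr_{n-1}\,(P_nQ_n)(M_nt).
\end{equation}
Put $K_0=0$, $\eta_0=1$, $\Sigma_0=\{0\}$. At the $n$-th step $a_nr_{n-1}\ne0$, and we
choose the parameters in the following order.

\smallskip
1. Choose $K_n>K_{n-1}$ and $0<\eta_n\le\eta_{n-1}/2$ so that $\Gamma_{K_n}(u)$ has rank
at least $n$ whenever $\|u-a_nr_{n-1}\|_1\le2\eta_n$.

\smallskip
2. Choose $m_n$ so that $\|Q_n-1\|_1$ is small. Then choose $P_n$ so that $\|P_nQ_n\|_1$ is
small, which is possible because $Q_n(0)=0$. By \eqref{q}, in this way we can ensure that
$\|r_n\|_1\le2^{-n}$ and $\|q_{n+1}-q_n\|_1\le\eta_n$ for every $M_n$.

\smallskip
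3. Let $\Sigma_n$ be the set of integers at distance at most $K_n$ from the spectrum of
$\Delta_n$. It is finite and symmetric. Since $1-P_n$ has mean zero, $\Sigma_n$ is disjoint
from $\Sigma_0,\dots,\Sigma_{n-1}$ if $M_n$ is large. Also,
$\|\Delta_n\|_1\to\|r_{n-1}\|_1\|1-P_n\|_1$ as $M_n\to\infty$. Choose $M_n$ so that the sets
are disjoint and $\|\Delta_n\|_1\le3\|r_{n-1}\|_1$.

\smallskip
The polynomials $\Delta_n$ and $r_n$ are nonzero. So is $a_{n+1}$, because $a_{n-1}$ and
$\Delta_n$ have disjoint spectra. Thus the induction continues.

The series
$$
f=\Delta_1+\Delta_3+\dots=\lim a_{2n},\qquad g=1+\Delta_2+\Delta_4+\dots=\lim a_{2n+1}
$$
converge in $L^1$. The sequence $q_n$ is Cauchy in $L^1$ and tends to $fg$ in measure.
Hence $fg\in L^1$ and $\|fg-q_n\|_1\le2\eta_n$. Put
$$
w=(1+|g|)(1+|f|)^{1-p},\qquad v=(1+|f|)(1+|g|)\in L^1.
$$
Then $(1+|f|)^pw=v$ and $(1+|g|)w^{-1/p}=v^{1/p'}$. Therefore $w\in L^1$,
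$w^{-1/p}\in L^{p'}$, $f\in X=L^p(w)$, and $g$ defines a bounded functional on $X$.
Both $X$ and $X^*$ contain $L^\infty$ and are contained in $L^1$. So $\{e_n\}_{n\in\ZZ}$ is
exact in $X$, and its biorthogonal functionals are the $c_n$.

Let $\Lambda_2=\Sigma_1\cup\Sigma_3\cup\dots$ and $\Lambda_1=\ZZ\setminus\Lambda_2$. For
odd $n$ put
$$
f_n=f-a_{n-1}=\Delta_n+\Delta_{n+2}+\dots,\qquad
g_n=g-a_n=\Delta_{n+1}+\Delta_{n+3}+\dots.
$$
If $0\le j,k\le K_n$, then $f_ne_j\in X(\Lambda_2)$, and the functional
$h\mapsto c_0(g_ne_{-k}h)$ annihilates $e_\lambda$, $\lambda\in\Lambda_2$. The values of
these functionals at these vectors form the matrix $\Gamma_{K_n}(f_ng_n)$. We have
$$
f_ng_n=a_nr_{n-1}+(fg-q_n)-a_nf_n-a_{n-1}g_n.
$$
Since the sets $\Sigma_l$ are disjoint and symmetric, the last two terms have no spectrum
in $[-K_n,K_n]$. By the choice of $\eta_n$, the matrix has rank at least $n$. Thus,
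$\df(\Lambda_1,\Lambda_2)\ge n$ for all odd $n$.
\qed

\subsection{Two intervals: proof of Theorem \ref{infinite} (ii)}
The dual of $L^2(E)$ is identified with the space of functions
$$
F(z)=f_1(z)+(e^{4\pi iz}-1)f_2(z),\qquad f_1,f_2\in\pw.
$$
Let $P(z)=\prod_{k\ge1}(1-z/2^k)$. This function has zero exponential type, and
$|P|\gtrsim1$, $|P'/P|\lesssim1$ on the set $\dist(z,\ZZ)\ge1/4$. Choose $c>0$ so that
$\eta_n=c/|P(n+1/2)|\le1/8$ for all $n\in\ZZ$, and put
$$
\mu_n=n+\frac12+\eta_n,\qquad\Lambda_1=\{\mu_n\}_{n\in\ZZ},\qquad
\Lambda_2=\ZZ\setminus\{2^k\}_{k\ge1}.
$$
Then
\begin{equation}
\label{mu}
|e^{4\pi i\mu_n}-1|\asymp\eta_n\asymp\Big|\frac{\sin\pi\mu_n}{P(\mu_n)}\Big|.
\end{equation}
By the Kadets theorem, $f\mapsto\{f(\mu_n)\}$ is an isomorphism of $\pw$ onto $\ell^2$.

Suppose that $F$ vanishes on $\Lambda=\Lambda_1\cup\Lambda_2$. Then $f_1$ vanishes on
$\Lambda_2$, so $S=Pf_1/\sin\pi z$ is an entire function of zero exponential type.
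By \eqref{mu}, $|S(\mu_n)|\asymp|f_2(\mu_n)|\to0$. By the Duffin--Schaeffer theorem
\cite[Section 10.5]{boas}, a function of exponential type less than $\pi$ which is bounded
on a separated sequence with $\sup_n|\mu_n-n|<\infty$ is bounded on $\RR$. Hence $S$ is
constant, and so $S=0$. Then $f_1=0$ and $f_2(\mu_n)=0$ for all $n$, whence $F=0$.
Thus, $\{e_\lambda\}_{\lambda\in\Lambda}$ is complete.

To prove minimality we construct, for each point of $\Lambda$, a function $F$ which is
nonzero at this point and vanishes on the rest of $\Lambda$. For $\mu_k$ take $f_1=0$ and
$f_2(\mu_n)=\delta_{nk}$. For $\lambda\in\Lambda_2$ take
$$
f_1(z)=\frac{\sin\pi z}{P(z)(z-\lambda)},\qquad
f_2(\mu_n)=-\frac{f_1(\mu_n)}{e^{4\pi i\mu_n}-1}.
$$
The prescribed values of $f_2$ are in $\ell^2$ by \eqref{mu}.

The biorthogonal functionals corresponding to $\Lambda_1$ have $f_1=0$, and so they vanish
at all integers. Hence $e_{2^k}\in X(\Lambda_2)$ for every $k\ge1$, where $X=L^2(E)$. These
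functions are orthogonal in $L^2(E)$ to each other and to $e_\lambda$,
$\lambda\in\Lambda_2$. Therefore the defect is infinite.
\qed

\end{document}
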